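\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\ph{\varphi}

\begin{document}
\title{Small eigenvalues in half-integral and real weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest possible number of exceptional eigenvalues of half-integral
weight on a closed hyperbolic surface of genus $g$ is shown to be
$\frac32(g-1)$. The upper bound extends to all cofinite groups, and to all
non-integral weights at distance at most $\frac12$ from an odd integer.
\end{abstract}

\maketitle

\section{Introduction}

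This paper gives the optimal bound for the number of exceptional
eigenvalues of the Laplace operator of half-integral weight on a closed
hyperbolic surface. The bound comes from an inequality, valid for every
cofinite group, between the number of small eigenvalues in one weight and
the dimension of the space of holomorphic cusp forms in twice that weight.

The question has a geometric and an arithmetic origin. On the geometric
side, an eigenvalue of the Laplacian of a hyperbolic surface is called
\emph{small} if it is at most $\frac14$. Randol \cite{Ra} found that
non-zero small eigenvalues exist. Buser \cite{Bu} proved that a closed
surface of genus $g$ has at most $4g-2$ small eigenvalues, and that it can
have $2g-2$. The conjecture of Buser and Schmutz (see \cite{Sc}) that
$2g-2$ is the true maximum was proved by Otal and Rosas \cite{OR}, who built
on work of S\'evennec \cite{Se} and Otal \cite{Ot}. With $n$ cusps their
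bound is $2g-2+n$. It has since been extended to arbitrary metrics
(\cite{BMM1,BMM2}) and to pseudo-Laplacians (\cite{BMP}). All these results
are in weight~$0$.

On the arithmetic side one meets, with theta series and with powers of the
eta-function, the operator
\begin{equation}\label{Lap}
\Delta_k=-y^2(\partial_x^2+\partial_y^2)+iky\,\partial_x ,
\end{equation}
acting on functions that transform with a multiplier system $\nu$ of real
weight $k$ (\cite{Ro,He}). Some of its small eigenvalues are accounted for
by holomorphic forms, and the others are called \emph{exceptional}. They
give rise to main terms in sums of Kloosterman sums (\cite{GS}), and have
been studied for congruence groups in half-integral weight (\cite{Sa}) and
for the modular group in varying weight (\cite{Br}). The number of small
eigenvalues also enters the hypotheses of recent work on the determinant of
$\Delta_k$ in large genus (\cite{JSS}). As far as we know, its maximum in a
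given genus has not been determined in any non-integral weight. The proof of
Otal and Rosas uses the sets where a real function is positive and negative,
and the eigenfunctions of $\Delta_k$ are sections of a complex line bundle.

We prove that, for $1<k\le\frac32$ and any cofinite group,
\begin{equation}\label{main}
\#\{\text{small eigenvalues for weight $k$ and multiplier $\nu$}\}
\le\dim S_{2k}(\nu^2)
\end{equation}
(Theorem~\ref{thm-main}). On a closed surface it follows that there are at
most $(2-r)(g-1)$ small eigenvalues in weight $r\in[\frac12,1)$. This is
less than the bound in weight~$0$. It is attained for $r=\frac12$ and for
$\frac23\le r<1$, in every genus in which multiplier systems of weight $r$
exist (Theorem~\ref{thm-sharp}). In particular the problem is solved for all
half-integral weights (Corollary~\ref{cor-half}).

In the other weights our results are less complete. For
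$\frac12<r<\frac23$ we show that the bound is attained only for the weights
$2j/(3j+1)$. For $0\le r<\frac12$ we obtain the same bound only for the
eigenvalues that are at most $\frac15$ (Theorem~\ref{thm-fifth}).

The proof makes no use of nodal sets. Its main point is that a suitably
normalised \emph{square} of a non-zero combination of small eigenfunctions
is never orthogonal to all holomorphic cusp forms. We establish this with an
$L^q$-form of the Bochner--Kodaira inequality, applied by duality in the
manner of H\"ormander \cite{Ho}. The idea of finishing with a theorem of
Borsuk--Ulam type on a sphere of eigenfunctions comes from \cite{Se,OR}, and
the extremal examples refine the pinching construction of \cite{Bu}.

\section{Structure of the paper}

In \S\ref{sect-aut} we fix notation and collect the facts about Maass
operators and holomorphic forms that we need.

The theorems are stated in \S\ref{sect-small}. There we also derive the
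topological bound from \eqref{main}, and give two examples.

The analytic tools are developed in \S\ref{sect-pow}, and the upper bounds
are proved in \S\ref{sect-proofs}. The extremal surfaces are built in
\S\ref{sect-sharp}, from a graph that is constructed in
Appendix~\ref{app-graph}.

\section{Automorphic functions of real weight}\label{sect-aut}

The material in this section is standard; see \cite{Ro} and \cite{He}.
Throughout, $\Gamma\subset\mathrm{PSL}_2(\RR)$ is a cofinite discrete group
acting on the upper half-plane $\uhp$. It may be cocompact, and it may have
elliptic elements.

\subsection{Maass operators}
A \emph{multiplier system} of weight $k\in\RR$ is a function $\nu$ of
absolute value $1$ on the inverse image of $\Gamma$ in $\mathrm{SL}_2(\RR)$
such that
\[
J(\gamma,z)=\nu(\gamma)\,e^{ik\arg(cz+d)},\qquad
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad -\pi<\arg\le\pi,
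\]
satisfies $J(-I,z)=1$ and $J(\gamma\delta,z)=J(\gamma,\delta z)J(\delta,z)$.
Then $\nu$ is also a multiplier system of weight $k\pm2$, and $\nu^2$ and
$\bar\nu$ are multiplier systems of weights $2k$ and $-k$.

A function $f$ on $\uhp$ has \emph{type $(k,\nu)$} if
$f(\gamma z)=J(\gamma,z)f(z)$ for all $\gamma$. Integrals, norms $\|\cdot\|_p$
and the Hermitian pairing $\langle\cdot,\cdot\rangle$ are taken over
$\Gamma\backslash\uhp$ with the measure $y^{-2}dx\,dy$. We write $L^p(k,\nu)$
for the $L^p$-space of type $(k,\nu)$, and $C_c^\infty(k,\nu)$ for the smooth
functions of this type with compact support modulo $\Gamma$.

On functions of weight $k$ we put
\[
R=iy\,\partial_x+y\,\partial_y+\tfrac k2,\qquad
L=-iy\,\partial_x+y\,\partial_y-\tfrac k2 .
\]
These operators send type $(k,\nu)$ to types $(k+2,\nu)$ and $(k-2,\nu)$, and
intertwine the operators \eqref{Lap}. They obey the Leibniz rule, and
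$L\bar f=\overline{Rf}$. If $f$ and $h$ are locally Lipschitz, of types
$(k,\nu)$ and $(k+2,\nu)$, and one of them has compact support modulo
$\Gamma$, then
\begin{equation}\label{adj}
\langle Rf,h\rangle=-\langle f,Lh\rangle .
\end{equation}
The operator $\Delta_k$ is essentially self-adjoint on $C_c^\infty(k,\nu)$,
and its essential spectrum is contained in $[\frac14,\infty)$. Computing $RL$
and $LR$, one finds for $f$ in its domain
\begin{equation}\label{norms}
\begin{aligned}
\|Lf\|_2^2&=\bigl\langle(\Delta_k-\tfrac14)f,f\bigr\rangle
 +\tfrac14(k-1)^2\|f\|_2^2,\\
\|Rf\|_2^2&=\bigl\langle(\Delta_k-\tfrac14)f,f\bigr\rangle
 +\tfrac14(k+1)^2\|f\|_2^2 .
\end{aligned}
\end{equation}
Hence the spectrum is bounded below by $\lambda_k:=\frac k2(1-\frac k2)$, and
the $\lambda_k$-eigenspace is the kernel of $L$ in $L^2(k,\nu)$.

\subsection{Holomorphic forms}
The equation $Lf=0$, even in the sense of distributions, says that
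$F=y^{-k/2}f$ is holomorphic. We denote by $M_k(\nu)$ and $S_k(\nu)$ the
spaces of those $f$ of type $(k,\nu)$ for which $F$ is an entire form and a
cusp form, respectively. They have finite dimension, the elements of
$S_k(\nu)$ are bounded, and $M_k(\nu)=0$ for $k<0$. By the Fourier expansion
at the cusps, the $\lambda_k$-eigenspace is $M_k(\nu)$ if $0\le k<1$, and
$S_k(\nu)$ if $k\ge1$. We need the latter fact for other exponents as well.

\begin{lem}\label{lem-cusp}
Let $k>0$ and $t\ge 2/k$. If $f$ has type $(k,\nu)$, $Lf=0$ and
$\int|f|^t<\infty$, then $f\in S_k(\nu)$.
\end{lem}
\begin{proof}
Move a given cusp to $\infty$, with width $1$. The function $|F|^t$ is
subharmonic with period $1$, and
$\int_{y_0}^\infty\int_0^1|F|^t\,y^{-1}dx\,dy<\infty$ for large $y_0$. So
there are $y_j\to\infty$ such that the Euclidean integral of $|F|^t$ over
$[0,1]\times[y_j-1,y_j+1]$ tends to $0$. The mean value inequality gives
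$\max_x|F(x+iy_j)|\to0$. By the maximum principle $F\to0$ as $y\to\infty$.
\end{proof}

Suppose that $\Gamma$ is torsion-free, of genus $g$ with $n\ge0$ cusps, and
put
\[
A=2g-2+n .
\]
When the $j$-th cusp is moved to $\infty$ with width $1$, functions of type
$(k,\nu)$ satisfy $f(z+1)=e^{2\pi i\alpha_j}f(z)$. We normalise the
\emph{cusp parameters} $\alpha_j$ of $\nu$ by $-\frac12\le\alpha_j<\frac12$.
Let $\kappa(\alpha)$ be the representative of $\alpha$ modulo $1$ in $(0,1]$.
The cusp forms are the holomorphic sections of a line bundle of degree
$\frac k2A-\sum_j\kappa(\alpha_j)$ on the compactified surface. So this number
is an integer, and the Riemann--Roch theorem reads
\begin{equation}\label{RR}
\dim S_k(\nu)-\dim M_{2-k}(\bar\nu)=\tfrac k2A-\sum_j\kappa(\alpha_j)+1-g .
\end{equation}

\subsection{Change of weight}\label{sect-change}
If $\lambda>\lambda_k$, then by \eqref{norms} the operators $L$ and $R$ give
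injections in both directions between the $\lambda$-eigenspaces in
$L^2(k,\nu)$ and $L^2(k-2,\nu)$. Complex conjugation identifies the
eigenspaces in $L^2(k,\nu)$ and $L^2(-k,\bar\nu)$.

Let $r\in[0,1]$ be the distance from $k$ to $2\ZZ$. Then
$\lambda_l\le\lambda_r$ for all $l\equiv\pm k\bmod 2$. So the eigenvalues
larger than $\lambda_r$, with their multiplicities, are the same in weight
$k$ as in weight $r$, for the multiplier system $\nu$ or $\bar\nu$.

\begin{defn}\label{def-N}
We denote by $N_k(\nu;\Lambda)$ the number of eigenvalues $\lambda\le\Lambda$
of $\Delta_k$ in $L^2(k,\nu)$, with multiplicity, and put
$N_k(\nu)=N_k(\nu;\frac14)$. The \emph{exceptional} eigenvalues are those in
$(\lambda_r,\frac14]$.
\end{defn}

There are no exceptional eigenvalues if $k$ is an odd integer. For
$0\le r<1$ and $\lambda_r\le\Lambda\le\frac14$ we have, since
$\lambda_{2-r}=\lambda_r$,
\begin{equation}\label{transfer}
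N_r(\nu;\Lambda)-\dim M_r(\nu)
=N_{2-r}(\bar\nu;\Lambda)-\dim S_{2-r}(\bar\nu).
\end{equation}

\section{Small eigenvalues}\label{sect-small}

\subsection{Upper bounds}
The central result is the following.

\begin{thm}\label{thm-main}
Let $\Gamma$ be any cofinite discrete group, and let $\nu$ be a multiplier
system of weight $k$ with $1<k\le\frac32$. Then
\[
N_k(\nu)\le\dim S_{2k}(\nu^2).
\]
\end{thm}

It has a topological form.

\begin{thm}\label{thm-top}
Let $\Gamma$ be torsion-free, of genus $g$ with $n\ge0$ cusps. Let $\nu$ be a
multiplier system of weight $r\in[\frac12,1)$, with cusp parameters
$\alpha_j\in[-\frac12,\frac12)$. Then
\begin{equation}\label{top}
N_r(\nu)\le\Bigl(1-\frac r2\Bigr)(2g-2+n)+\sum_{j=1}^n\alpha_j .
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm-top} from Theorem~\ref{thm-main}]
Put $k=2-r$. By \eqref{transfer} and Theorem~\ref{thm-main},
\[
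N_r(\nu)\le\dim S_{2k}(\bar\nu^2)-\bigl(\dim S_k(\bar\nu)-\dim M_r(\nu)\bigr).
\]
Since $M_{2-2k}(\nu^2)=0$, two applications of \eqref{RR} show that the
right-hand side is
$\frac k2A+\sum_j\bigl(\kappa(-\alpha_j)-\kappa(-2\alpha_j)\bigr)$.
The pair $\bigl(\kappa(-\alpha),\kappa(-2\alpha)\bigr)$ equals
$(-\alpha,-2\alpha)$ for $-\frac12\le\alpha<0$, and $(1-\alpha,1-2\alpha)$ for
$0\le\alpha<\frac12$. In both cases the difference is $\alpha$.
\end{proof}

\subsection{Optimality}
A multiplier system of weight $r$ with all $\alpha_j=0$ can exist only if
$d=rA/2$ is an integer.

\begin{thm}\label{thm-sharp}
Let $g,n\ge0$ with $A=2g-2+n>0$, and let $\frac12\le r<1$. Suppose that
$d=rA/2$ is an integer and that
\begin{equation}\label{cond}
A\le3d+\gcd(d,A).
\end{equation}
Then for each $\varepsilon\in(0,\frac14-\lambda_r)$ there are a torsion-free
group of genus $g$ with $n$ cusps, and a multiplier system $\nu$ of weight
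$r$ with all cusp parameters equal to $0$, such that
\[
N_r(\nu;\lambda_r+\varepsilon)=N_r(\nu)=\Bigl(1-\frac r2\Bigr)(2g-2+n).
\]
\end{thm}

Condition \eqref{cond} holds for all $r\ge\frac23$, and for $r=2j/(3j+1)$ with
$j=1,2,\dots$. The value $j=1$ gives $r=\frac12$. On a closed surface,
multiplier systems of half-integral weight require an odd genus.

\begin{cor}\label{cor-half}
Let $k\in\frac12+\ZZ$, and let $g\ge3$ be odd. Over all closed hyperbolic
surfaces $\Gamma\backslash\uhp$ of genus $g$ and all multiplier systems of
weight $k$, the maximum number of eigenvalues of $\Delta_k$ in
$(\frac3{16},\frac14]$ is exactly $\frac32(g-1)$.
\end{cor}

\subsection{The remaining weights}

\begin{thm}\label{thm-fifth}
For any cofinite group and $\frac32<k\le2$ we have
$N_k(\nu;\frac15)\le\dim S_{2k}(\nu^2)$. For torsion-free groups and
$0\le r<\frac12$, the right-hand side of \eqref{top} is an upper bound for
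$N_r(\nu;\frac15)$.
\end{thm}

\noindent\emph{Remarks.}
\begin{enumerate}
\item[i)] We do not know whether $\frac15$ can be replaced by $\frac14$ in
Theorem~\ref{thm-fifth}. For $r=0$ and $\nu=1$ it can, by \cite{OR}.
\item[ii)] A Hermitian line bundle of degree $d$ with constant curvature on a
closed hyperbolic surface corresponds to a multiplier system of weight
$r=d/(g-1)$, and its magnetic Laplacian is $\Delta_r+\frac14r^2$. For
$\frac12(g-1)\le d<g-1$, Theorem~\ref{thm-top} says that this operator has at
most $2g-2-d$ eigenvalues up to $\frac14(1+r^2)$, the bottom of its continuous
spectrum on $\uhp$.
\item[iii)] Cuspidal and residual eigenvalues are counted together. Our
results do not bear on the conjecture in \cite{OR} about small cuspidal
eigenvalues.
\end{enumerate}

\subsection{Examples}
In both examples, most of the multiplier systems have infinite order.

\smallskip\noindent 1.
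Let $\Gamma=\mathrm{PSL}_2(\ZZ)$, and let $\nu_t$ be the multiplier system of
$\eta^{2t}$. The multiplier systems of weight $k$ are the $\nu_{k+2j}$ with
$0\le j\le5$. For $0<t\le12$, the cusp forms with multiplier $\nu_t$ are the
products of $\eta^{2t}$ with entire modular forms of even weight. So for
$1<k\le\frac32$ the space $S_{2k}(\nu_{2k+4j})$ has dimension $1$ if $j=0,3$,
and is zero otherwise. Hence there is no small eigenvalue for $j=1,2,4,5$, and
at most one for $j=3$. For $j=0$ the only small eigenfunction, up to scalars,
is $y^{k/2}\eta^{2k}$.

\smallskip\noindent 2.
For the sphere with three cusps, the multiplier systems of weight $r$ form the
two-dimensional family $\alpha_1+\alpha_2+\alpha_3\equiv\frac r2\bmod1$. If
$\frac12\le r<1$, there is no small eigenvalue on the whole polygon
$\alpha_1+\alpha_2+\alpha_3=\frac r2-1$, $-\frac12\le\alpha_j<\frac12$.

\section{Powers of automorphic functions}\label{sect-pow}

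We shall raise the phase and the absolute value of a function to different
powers. Only the first exponent affects the weight, so the second can be
chosen to suit the estimates.

\subsection{The chain rule}
Let $f$ have type $(k,\nu)$. For an integer $m\ge1$ and a real number $a>0$ we
put
\begin{equation}\label{power}
f^{[m,a]}=|f|^a\,(f/|f|)^m,
\end{equation}
with the value $0$ where $f=0$. This function has type $(mk,\nu^m)$.

\begin{lem}\label{lem-chain}
Let $f$ be smooth and $a\ge1$. Then $h=f^{[m,a]}$ is locally Lipschitz, and
$Lh=Rh=0$ almost everywhere on the set where $f=0$. Where $f\neq0$,
\[
\frac{Lh}h=\frac{a+m}2\,\frac{Lf}f+\frac{a-m}2\,\overline{\Bigl(\frac{Rf}f\Bigr)},
\qquad
\frac{Rh}h=\frac{a+m}2\,\frac{Rf}f+\frac{a-m}2\,\overline{\Bigl(\frac{Lf}f\Bigr)} .
\]
\end{lem}
\begin{proof}
The map $w\mapsto|w|^{a-m}w^m$ is locally Lipschitz on $\CC$, and the gradient
of a Lipschitz function vanishes almost everywhere on its zero set. For the
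formulas, apply the Leibniz rule to $h=f^m(f\bar f)^{(a-m)/2}$, and use
$L\bar f=\overline{Rf}$ and $R\bar f=\overline{Lf}$.
\end{proof}

\subsection{An estimate in $L^q$}

\begin{prop}\label{prop-Lq}
Let $\beta>0$ and $2\le q<\infty$, and let $\nu$ be a multiplier system of
weight $2\beta$. Then for all $v\in C_c^\infty(2\beta,\nu)$
\[
\|Rv\|_q\ge2\sqrt{\beta/q}\;\|v\|_q .
\]
\end{prop}
\begin{proof}
By \eqref{norms}, $\|Rh\|_2^2-\|Lh\|_2^2=2\beta\|h\|_2^2$ for
$h\in C_c^\infty(2\beta,\nu)$. By approximation this holds for Lipschitz
functions with compact support modulo $\Gamma$. We apply it to
$h=v^{[1,q/2]}$. For complex $\xi,\xi'$ and real $a$ we have
\[
\Bigl|\frac{a+1}2\xi+\frac{a-1}2\xi'\Bigr|^2
-\Bigl|\frac{a+1}2\xi'+\frac{a-1}2\xi\Bigr|^2=a\bigl(|\xi|^2-|\xi'|^2\bigr).
\]
With $a=q/2$, $\xi=Rv/v$ and $\xi'=\overline{Lv/v}$, Lemma~\ref{lem-chain}
therefore gives
\[
2\beta\,\|v\|_q^q=\frac q2\int_{v\neq0}|v|^{q-2}\bigl(|Rv|^2-|Lv|^2\bigr)
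\le\frac q2\,\|v\|_q^{q-2}\,\|Rv\|_q^2 .
\]
The last step is H\"older's inequality, which applies because $q\ge2$.
\end{proof}

\begin{prop}\label{prop-dual}
Let $\nu$ be a multiplier system of weight $k=1+\beta$, with $\beta>0$. Let
$2\le q<\infty$ and $\frac1p+\frac1q=1$. Suppose that $\psi\in L^q(2k,\nu^2)$
is orthogonal to $S_{2k}(\nu^2)$. Then every locally Lipschitz
$\ph\in L^p(2k,\nu^2)$ satisfies
\[
2\sqrt{\beta/q}\;|\langle\psi,\ph\rangle|\le\|\psi\|_q\,\|L\ph\|_p .
\]
\end{prop}
\begin{proof}
Note that $2k-2=2\beta$. If $h\in L^p(2k,\nu^2)$ is orthogonal to
$R\,C_c^\infty(2\beta,\nu^2)$, then $Lh=0$ in the sense of distributions. Since
$p>1/k$, Lemma~\ref{lem-cusp} gives $h\in S_{2k}(\nu^2)$, and so
$\langle\psi,h\rangle=0$. By the Hahn--Banach theorem there are
$v_j\in C_c^\infty(2\beta,\nu^2)$ with $Rv_j\to\psi$ in $L^q$. By \eqref{adj}
and Proposition~\ref{prop-Lq},
\[
2\sqrt{\beta/q}\;|\langle Rv_j,\ph\rangle|
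\le2\sqrt{\beta/q}\;\|v_j\|_q\|L\ph\|_p\le\|Rv_j\|_q\|L\ph\|_p .
\]
Now let $j\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-fifth}}
\label{sect-proofs}

We first reduce both theorems to a non-vanishing statement, and then prove
that statement in the two ranges of weights.

\subsection{A topological lemma}

\begin{lem}\label{lem-BU}
Let $V\subset L^2(k,\nu)$ have finite dimension, and let $0<a\le2$. Suppose
that for no non-zero $f\in V$ the function $f^{[2,a]}$ is orthogonal to
$S_{2k}(\nu^2)$. Then $\dim V\le\dim S_{2k}(\nu^2)$.
\end{lem}
\begin{proof}
We may assume $N=\dim V\ge1$. Let $h_1,\dots,h_M$ be a basis of
$S_{2k}(\nu^2)$. On the unit sphere of $V$ define
\[
T(f)=\bigl(\langle f^{[2,a]},h_1\rangle,\dots,\langle f^{[2,a]},h_M\rangle\bigr)
\in\CC^M .
\]
If $f_1,\dots,f_N$ is an orthonormal basis of $V$, then $|f|^a$ is bounded by
the integrable function $1+\sum_i|f_i|^2$. As the $h_j$ are bounded, $T$ is
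continuous by dominated convergence. It has no zero, and
$T(\zeta f)=\zeta^2T(f)$ for $|\zeta|=1$. So $T$ defines a continuous section
without zeros of the bundle $\mathcal O(2)^{\oplus M}$ on
$\mathbb P^{N-1}(\CC)$. The Euler class $(2x)^M$ of this bundle must then
vanish in the cohomology ring $\ZZ[x]/(x^N)$. Hence $M\ge N$.
\end{proof}

In the next two subsections $k=1+\beta$, and $f$ is a finite linear combination
of eigenfunctions in $L^2(k,\nu)$, with $\|f\|_2=1$. We put
\[
P=|f|\,\frac{Lf}f,\qquad Q=|f|\,\overline{\Bigl(\frac{Rf}f\Bigr)},
\]
and $P=Q=0$ where $f=0$. Thus $\|P\|_2\le\|Lf\|_2$ and $\|Q\|_2\le\|Rf\|_2$.

\subsection{The weights $1<k\le\frac32$}

\begin{prop}\label{prop-nonvan}
Let $0<\beta\le\frac12$, and suppose that all eigenvalues occurring in $f$ are
at most $\frac14$. Then $f^{[2,2\beta]}$ is not orthogonal to $S_{2k}(\nu^2)$.
\end{prop}
\begin{proof}
From \eqref{norms} we get
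\begin{equation}\label{PQ}
\|P\|_2\le\frac\beta2,\qquad\|Q\|_2\le1+\frac\beta2 .
\end{equation}
We take
\[
q=\frac1\beta\ge2,\qquad p=\frac1{1-\beta},\qquad
\psi=f^{[2,2\beta]},\qquad\ph=f^{[2,2-2\beta]} .
\]
Then $|\psi|^q=|\ph|^p=\psi\bar\ph=|f|^2$, and so
$\|\psi\|_q=\|\ph\|_p=\langle\psi,\ph\rangle=1$. Since $2-2\beta\ge1$,
Lemma~\ref{lem-chain} applies to $\ph$ and gives, almost everywhere,
\[
|L\ph|=|f|^{1-2\beta}\,\bigl|(2-\beta)P-\beta Q\bigr| .
\]

Assume that $\psi$ is orthogonal to $S_{2k}(\nu^2)$. We use in turn
Proposition~\ref{prop-dual}, H\"older's inequality with
$\frac1p=\frac{1-2\beta}2+\frac12$, the triangle inequality, and \eqref{PQ}:
\begin{align*}
2\beta\le\|L\ph\|_p&\le\|(2-\beta)P-\beta Q\|_2
\le(2-\beta)\|P\|_2+\beta\|Q\|_2\\
&\le(2-\beta)\frac\beta2+\beta\Bigl(1+\frac\beta2\Bigr)=2\beta .
\end{align*}
So equality holds throughout. Both inequalities in \eqref{PQ} are equalities,
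and $P$ is a positive multiple of $-Q$ in $L^2$. Therefore
\[
(2+\beta)P+\beta Q=0 .
\]
By Lemma~\ref{lem-chain} with $m=2$ and $a=2+2\beta=2k$, this says that
$h=f^{[2,2k]}$ satisfies $Lh=0$. The function $|h|^{1/k}=|f|^2$ is integrable,
so Lemma~\ref{lem-cusp}, in weight $2k$ with $t=1/k$, shows that
$h\in S_{2k}(\nu^2)$. But $\langle\psi,h\rangle=\int|f|^{2\beta+2k}>0$, which
contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $V$ be spanned by finitely many eigenfunctions with eigenvalues at most
$\frac14$. By Proposition~\ref{prop-nonvan}, Lemma~\ref{lem-BU} applies to $V$
with $a=2\beta$.
\end{proof}

\subsection{The weights $\frac32<k\le2$}
The preceding proof needed $\beta\le\frac12$ to have $q\ge2$ and
$2-2\beta\ge1$. For larger $\beta$ we keep the exponents that belong to
$\beta=\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm-fifth}]
Let $\frac12<\beta\le1$, and let all eigenvalues occurring in $f$ be at most
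$\frac15$. Put $\ph=f^{[2,1]}$. Then $\|\ph\|_2=1$ and $|L\ph|=\frac12|3P-Q|$.
If $\ph$ were orthogonal to $S_{2k}(\nu^2)$, Proposition~\ref{prop-dual} with
$q=2$ and $\psi=\ph$, together with \eqref{norms}, would give
\[
4\sqrt{2\beta}\le4\|L\ph\|_2
\le3\sqrt{\beta^2-\tfrac15}+\sqrt{(\beta+2)^2-\tfrac15}\,.
\]
On $[\frac12,1]$ the expression on the right has derivative larger than $4$,
and that on the left has derivative at most $4$. So the inequality between
them would also hold at $\beta=1$. There it reads $2\sqrt{10}\le3+\sqrt{11}$,
which is equivalent to $100\le99$. Hence Lemma~\ref{lem-BU} applies with
$a=1$, and the first assertion follows.

The second assertion is deduced from the first exactly as Theorem~\ref{thm-top}
was deduced from Theorem~\ref{thm-main}. We may take $\Lambda=\frac15$ in
\eqref{transfer}, because $\lambda_r<\frac3{16}$ for $0\le r<\frac12$.
\end{proof}

\section{Proofs of Theorem \ref{thm-sharp} and Corollary \ref{cor-half}}
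\label{sect-sharp}

We glue $A$ spheres with three punctures along thin necks. The multiplier
system is chosen so that, in the limit, $A-d$ of the spheres carry a square
integrable holomorphic form of weight $r$.

\subsection{The surfaces}
We use the graph of Lemma~\ref{lem-graph}. For each vertex $v$ take a copy
$Y_v$ of $Y=\CC\smallsetminus\{0,1\}$, and let the three half-edges at $v$
correspond to the punctures $0$, $1$, $\infty$. At these punctures we use the
coordinates $\xi=z$, $1-z$, $1/z$, on the disjoint discs $|\xi|<\frac13$.

Let $0<t<\frac19$. For each edge, remove the discs $|\xi|\le3t$ and
$|\xi'|\le3t$ at its two ends, and identify the annuli $3t<|\xi|<\frac13$ and
$3t<|\xi'|<\frac13$ by $\xi\xi'=t$. The result is a connected Riemann surface
$X_t=\Gamma_t\backslash\uhp$ of genus $g$ with $n$ punctures. In any local
coordinate $z$ we write its complete hyperbolic metric as $\rho_t(z)|dz|$. We
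use the standard fact that, as $t\to0$, the density $\rho_t$ converges,
uniformly on compact subsets of each $Y_v$, to the density $\rho_0$ of the
complete hyperbolic metric of $Y$ (see \cite{Wo,OW}).

\subsection{The multiplier systems}
Let $b_1,b_2,b_3$ be the labels of the half-edges at $v$, so that
$b_1+b_2+b_3=d/A=\frac r2$. On what remains of $Y_v$ put
\[
\omega_v=|z|^{b_1-r/2}\,|1-z|^{b_2-r/2}\,\rho_t(z)^{-r/2}.
\]
In the coordinate $\xi$ at the $i$-th puncture,
\begin{equation}\label{local}
\omega_v=|\xi|^{b_i}\,|e_i(\xi)|\,\bigl(|\xi|\rho_t(\xi)\bigr)^{-r/2},
\end{equation}
with $e_i$ holomorphic and without zeros on $|\xi|<\frac13$. For $i=3$ this
uses the value of $b_1+b_2+b_3$.

On a neck we have $|\xi|\rho_t(\xi)=|\xi'|\rho_t(\xi')$, and the two labels
$b,b'$ have an integral sum. So the quotient of the two functions
\eqref{local} is the absolute value of the single-valued holomorphic function
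$t^{-b'}\xi^{b+b'}e(\xi)/e'(t/\xi)$, which has no zeros. With these transition
functions we obtain a holomorphic Hermitian line bundle $\mathcal L$ on $X_t$.
On the piece belonging to $v$ it has a holomorphic frame $s_v$ of length
$\omega_v$.

The length of any local holomorphic frame is $\rho_t^{-r/2}$ times the
exponential of a harmonic function. Hence the pull-back of $\mathcal L$ to
$\uhp$ has a holomorphic frame $s$ of length $y^{r/2}$. The corresponding
factor of automorphy is holomorphic with absolute value $|cz+d|^r$, so it
equals $\nu(\gamma)(cz+d)^r$ for a multiplier system $\nu$ of weight $r$. (In
this sentence $(c,d)$ is the bottom row of $\gamma$.) We identify a section
$Fs$ of $\mathcal L$ with the function $y^{r/2}F$ of type $(r,\nu)$. Then
$|s_v|=\omega_v$ and $Ls_v=0$.

At a cusp of $X_t$ the label is $0$, and $|\xi|\rho_t(\xi)\asymp1/y$, where $y$
is the height in the cusp. By \eqref{local} the holomorphic function
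$y^{-r/2}s_v$ is bounded away from $0$ and $\infty$ there. So all cusp
parameters of $\nu$ are~$0$.

\subsection{Test functions}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
For large $H$, let $\chi$ be a real smooth function on $Y$ that is $1$ below
height $H$ and $0$ above height $2H$ in each of the three cusps, with
hyperbolic gradient bounded independently of $H$. For small $t$ the functions
$u_v=\chi s_v$ lie in $C_c^\infty(r,\nu)$ and have disjoint supports. With the
Euclidean gradient and the Lebesgue measure $dm$ on $Y$,
\[
\|Lu_v\|_2^2=\int_Y|\nabla\chi|^2\omega_v^2\,dm,\qquad
\|u_v\|_2^2=\int_Y\chi^2\omega_v^2\rho_t^2\,dm .
\]
As $t\to0$ these tend to the same integrals formed with $\rho_0$.

Let $v$ be one of the $A-d$ vertices whose labels are all non-negative. For
$t=0$, formula \eqref{local} gives $\omega_v^2=O(y^r)$ in each cusp of $Y$. So
the limit of the first integral is $O(H^{r-1})$, whereas the limit of the
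second is bounded below by a positive constant. Taking $H$ large and then $t$
small, we obtain from \eqref{norms}
\[
\langle\Delta_ru_v,u_v\rangle=\lambda_r\|u_v\|_2^2+\|Lu_v\|_2^2
<(\lambda_r+\varepsilon)\|u_v\|_2^2
\]
for all these $v$. Since $\lambda_r+\varepsilon$ lies below the essential
spectrum, the min-max principle gives
$N_r(\nu;\lambda_r+\varepsilon)\ge A-d=(1-\frac r2)A$. Theorem~\ref{thm-top}
gives $N_r(\nu)\le(1-\frac r2)A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-half}]
By \S\ref{sect-change} it suffices to treat $k=\frac12$, where
$\lambda_k=\frac3{16}$. The upper bound is Theorem~\ref{thm-top}.
Theorem~\ref{thm-sharp} provides a surface and a multiplier system $\nu$ with
$\frac32(g-1)$ eigenvalues in $[\frac3{16},\frac14)$. It remains to arrange
that $M_{1/2}(\nu)=0$.

This is the space of sections of a line bundle of degree $d=\frac12(g-1)<g$.
The bundles with a non-zero section form a subvariety of dimension at most $d$
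of the $g$-dimensional torus $\mathrm{Pic}^d$. When $\nu$ is multiplied by the
unitary characters of $\Gamma$ in a neighbourhood of the trivial one, the
bundle runs through an open subset of $\mathrm{Pic}^d$, and the eigenvalues
vary continuously. So a suitable character removes the holomorphic forms and
keeps $\frac32(g-1)$ eigenvalues below $\frac14$.
\end{proof}

\appendix
\section{A labelled graph}\label{app-graph}

Our graphs may have loops and multiple edges. A half-edge that is not part of
an edge is called a \emph{leg}.

\begin{lem}\label{lem-graph}
Let $A=2g-2+n$, and let $d$ be an integer with $0<d<A/2$ that satisfies
\eqref{cond}. There is a connected trivalent graph with $A$ vertices, $n$ legs
and first Betti number $g$, with real labels on its half-edges, such that
\begin{enumerate}
\item[a)] the three labels at each vertex have sum $d/A$;
\item[b)] the two labels on each edge have an integral sum, and the legs have
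label~$0$;
\item[c)] at $A-d$ of the vertices all three labels are non-negative.
\end{enumerate}
\end{lem}
\begin{proof}
Put $w=A-d$ and $\delta=\gcd(d,A)=\gcd(d,w)$. Divide $[0,wd]$ into $w$
\emph{white} intervals of length $d$, and also into $d$ \emph{black} intervals
of length $w$. These $A$ intervals are the vertices. Join a white and a black
interval if their intersection has length $l>0$. Give the white end of this
edge the label $l/A$, and the black end the label $-l/A$. Then add $1$ to one
label at each black vertex. The sum of the labels is $d/A$ at a white vertex,
and $1-w/A=d/A$ at a black one.

A white vertex has degree at most $2$, since $d<w$. A black interval begins at
most $d-\delta$ to the right of the beginning of a white one, and
$w+d-\delta\le3d$ by \eqref{cond}. So a black vertex has degree at most $3$.
If the edges are listed from left to right, each of them has a vertex that has
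not occurred before. So the graph is a forest.

By repeatedly joining leaves of different components we complete it to a tree
in which all degrees are at most $3$. To make it trivalent we have to add
$3A-2(A-1)=2g+n$ half-edges. We join $2g$ of them in pairs and leave the
others as legs. All half-edges added to the forest get the label $0$. Then a)
and b) hold, and c) holds at the white vertices.
\end{proof}

\section{Index of notation}

\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$A$, $\alpha_j$, $\kappa(\alpha)$ & before \eqref{RR} &
$\lambda_k$ & after \eqref{norms}\\
$\Delta_k$ & \eqref{Lap} &
$M_k(\nu)$, $S_k(\nu)$ & before Lemma~\ref{lem-cusp}\\
$f^{[m,a]}$ & \eqref{power} &
$N_k(\nu)$, $N_k(\nu;\Lambda)$ & Defn.~\ref{def-N}\\
$L$, $R$ & before \eqref{adj} &
$P$, $Q$ & after Lemma~\ref{lem-BU}
\end{tabular}
\end{center}

\end{document}
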